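\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Quantization and reduction on graphs by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $G$ act on a graph, in the sense of Guillemin and Zara, and let
$T$ be a circle subgroup of $G$. We give a short algebraic proof of their
theorem that quantization commutes with reduction by $T$. Each term of the
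Atiyah--Bott character is a fraction in the variable of $T$, and we divide its
numerator by its denominator. The remainders cancel along the edges, and the
theorem follows on setting the variable equal to zero. The same division shows
that the character and its reductions are Laurent polynomials, and gives the
residue formula for the reductions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a torus with Lie algebra $\fg$ and weight lattice $\ZZ_G^*$. We
write $x^\alpha$ for the character $e^{2\pi i\alpha}$, so that the
representation ring $R(G)$ consists of the finite sums $\sum m_\alpha x^\alpha$
with integer coefficients. Let $\Gamma$ be a finite $d$-valent graph with
vertex set $V$. An oriented edge $e$ runs from $i(e)$ to $t(e)$, and its reverse
is $\bar e$. Suppose that each oriented edge is labeled by a non-zero weight
$\alpha_e$. Let $G_e$ be the kernel of $x^{\alpha_e}$, let $r_e$ denote
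restriction to $G_e$, and put
\[
D_e=1-x^{\alpha_e}.
\]
The definitions which follow are those of Guillemin and Zara \cite{GZ}.

\begin{definition}
\label{def:action}
The labeling is a \emph{GKM action} of $G$ on $\Gamma$ if
\begin{enumerate}
\item $\alpha_{\bar e}=-\alpha_e$ for every $e$;
\item the weights of the edges leaving any one vertex are pairwise linearly
independent;
\item for every $e$, the characters $r_ex^{\alpha_{e'}}$ with $i(e')=i(e)$ are,
up to order, the characters $r_ex^{\alpha_{e'}}$ with $i(e')=t(e)$.
\end{enumerate}
\end{definition}

Fix such an action. The ring $K_G(\Gamma)$ consists of the maps $f:V\to R(G)$
with $r_ef_{i(e)}=r_ef_{t(e)}$ for all $e$. The \emph{Atiyah--Bott character}
of $f\in K_G(\Gamma)$ is
\begin{equation}
\label{eq:chi}
\chi(f)=\sum_{p\in V}f_p^\#,\qquad\text{where}\quad
f_p^\#=f_p\prod_{i(e)=p}D_e^{-1}.
\end{equation}

\begin{theorem}
\label{th:character}
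For every $f\in K_G(\Gamma)$, the character $\chi(f)$ belongs to $R(G)$.
\end{theorem}

Now let $T=\exp(\RR\xi)$ be a circle subgroup of $G$, with $\xi$ a primitive
lattice vector, and assume that none of the integers $k_e=\alpha_e(\xi)$ is
zero. We call $e$ \emph{ascending} if $k_e>0$. The projection
$\pi_e:G_e\to G/T$ is onto and has finite kernel $W_e=G_e\cap T$. Its
push-forward, on characters and on fractions alike, is the average
\begin{equation}
\label{eq:push}
\bigl((\pi_e)_*h\bigr)(gT)=\frac1{|W_e|}\sum_{w\in W_e}h(gw),\qquad g\in G_e .
\end{equation}
To the edge $e$ one attaches the fractions
\[
\hat f_e=D_e\,f^\#_{i(e)}\qquad\text{and}\qquad
f^\#(e)=(\pi_e)_*r_e\hat f_e ,
\]
the second of which is a rational function on $G/T$.

\begin{definition}
A \emph{$T$-moment map} is a function $\phi:V\to\RR$ which increases strictly
along ascending edges. For $c\notin\phi(V)$, let $V_c$ be the set of edges with
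$\phi(i(e))<c<\phi(t(e))$. The \emph{reduced character} of $f$ at $c$ is
\[
\chi_c(f)=\sum_{e\in V_c}f^\#(e).
\]
\end{definition}

Identify $T$ with the unit circle by $\exp(s\xi)\mapsto e^{2\pi is}$. For
$g\in G$ the function $f_p^\#(gw)$ is then rational in $w$, and one sets
\begin{equation}
\label{eq:res}
(\Res_Tf_p^\#)(g)=\frac1{2\pi i}
\Bigl(\oint_{|w|=2}-\oint_{|w|=1/2}\Bigr)f_p^\#(gw)\,\frac{dw}{w}.
\end{equation}

\begin{theorem}
\label{th:residue}
For every $f\in K_G(\Gamma)$, each $\Res_Tf_p^\#$ belongs to $R(G/T)$, and
\[
\chi_c(f)=\sum_{\phi(p)>c}\Res_Tf_p^\# .
\]
In particular $\chi_c(f)$ belongs to $R(G/T)$.
\end{theorem}

A class $f$ is \emph{symplectic} if $f_p=x^{\alpha_p}$ for weights $\alpha_p$
such that $\alpha_{t(e)}-\alpha_{i(e)}$ is always a positive multiple of
$\alpha_e$. In this case we use the moment map $\phi(p)=\alpha_p(\xi)$. The main
theorem says that quantization commutes with reduction.

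\begin{theorem}
\label{th:main}
Let $f$ be symplectic, with $\alpha_p(\xi)\ne0$ for all $p$. Let $Q(\Gamma)$
and $Q(\Gamma_{red})$ be the virtual representations of $G$ and of $G/T$ whose
characters are $\chi(f)$ and $\chi_0(f)$. Then
\[
Q(\Gamma)^T=Q(\Gamma_{red}).
\]
\end{theorem}

These are Theorems 1.1, 1.5--1.7 and 1.8 of \cite{GZ}, and our purpose is to
prove them more simply. The method can be seen on a single edge of weight one,
with $G=T$. If $f$ takes the values $z^{-a}$ and $z^b$, with $a,b>0$, the two
terms of \eqref{eq:chi} are
\[
\frac{z^{-a}}{1-z}=(z^{-a}+\dots+z^{-1})+\frac1{1-z},\qquad
\frac{z^{b}}{1-z^{-1}}=(1+\dots+z^{b})-\frac1{1-z}.
\]
The two fractions on the right cancel, and the value of $1/(1-z)$ at $z=0$ is
both the reduced character and the constant term of $\chi(f)$. We will see that
every graph behaves in this way, once functions on $G/T$ are treated as scalars.
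The tools are long division and partial fractions. Theorem~\ref{th:main} is
proved without computing a residue or crossing a critical level, and
Theorem~\ref{th:character} needs no argument of its own.

The decomposition that we use at a single vertex is a form of the interpolation
formula of Guillemin and Kogan \cite{GK}, and the comparison of $z=0$ with
$z=\infty$ comes from \cite{DGMW}. The proof, which occupies
Sections~\ref{sec:prelim}--\ref{sec:qr}, quotes nothing from these papers or
from \cite{GZ}. Section~\ref{sec:convex} recovers the remaining theorems of
\cite{GZ}, and Section~\ref{sec:earlier} discusses the earlier work.

\section{Some algebra in one variable}
\label{sec:prelim}

Let $R_0=R(G/T)$, and let $\KK$ be its field of fractions. Since $\xi$ is
primitive, some weight takes the value $1$ on it; let $z$ be the corresponding
character. Then
\[
R(G)=R_0[z,z^{-1}]\subset\KK[z,z^{-1}],
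\]
and $x^\alpha$ is a unit of $R_0$ times $z^{\alpha(\xi)}$. The $T$-invariant
part of an element of $R(G)$ is its constant term in $z$. If $e$ is ascending,
$D_e$ is a polynomial in $z$ of degree $k_e$, with constant term $1$ and with a
unit as its leading coefficient. Note also that
\begin{equation}
\label{eq:flip}
D_e=-x^{\alpha_e}D_{\bar e}.
\end{equation}

\begin{lemma}
\label{lem:division}
Let $R$ be $R_0$ or $\KK$, and let $D\in R[z]$ have units as its constant and
leading coefficients. Every $N\in R[z,z^{-1}]$ is uniquely of the form $LD+u$,
with $L\in R[z,z^{-1}]$, $u\in R[z]$ and $\deg u<\deg D$.
\end{lemma}

\begin{proof}
By subtracting multiples of $D$, remove the negative powers of $z$, lowest
first, and then the powers $z^j$ with $j\ge\deg D$, highest first. Uniqueness
holds because the extreme exponents of a non-zero multiple of $D$ differ by at
least $\deg D$.
\end{proof}

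\begin{lemma}
\label{lem:coprime}
If $e$ and $e'$ are distinct edges leaving the same vertex, then $D_e$ and
$D_{e'}$ are coprime in $\KK[z,z^{-1}]$.
\end{lemma}

\begin{proof}
The weight $\gamma=k_e\alpha_{e'}-k_{e'}\alpha_e$ is non-zero by
Definition~\ref{def:action}(2), and it vanishes on $\xi$. So $1-x^\gamma$ is a
non-zero element of $\KK$. It lies in the ideal $(D_e,D_{e'})$, since modulo
this ideal $x^{\alpha_e}=x^{\alpha_{e'}}=1$.
\end{proof}

The denominator of $\hat f_e$ is therefore invertible modulo $D_e$, and
$\hat f_e$ has a well-defined class in $\KK[z,z^{-1}]/(D_e)$. The congruences
below are equalities in this ring.

\section{The edge fractions}
\label{sec:edges}

Fix $f\in K_G(\Gamma)$. For an ascending edge $e$, Lemma~\ref{lem:division}
gives a unique polynomial $u_e\in\KK[z]$ of degree less than $k_e$ with
$u_e\equiv\hat f_e \pmod{D_e}$. We define
\[
B_e=\frac{u_e}{D_e},\qquad B_{\bar e}=-B_e .
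\]

\begin{lemma}
\label{lem:edge}
If $e$ is ascending, then $\hat f_{\bar e}\equiv\hat f_e\pmod{D_e}$ and
$B_e(0)=f^\#(e)$.
\end{lemma}

\begin{proof}
The character group of $G_e$ is $\ZZ_G^*/\ZZ\alpha_e$, so the kernel of $r_e$
on $R(G)$ is generated by $D_e$. Hence the numerators of $\hat f_e$ and
$\hat f_{\bar e}$ are congruent. So are the denominators: in
Definition~\ref{def:action}(3), delete from the two lists the trivial characters
contributed by $e$ and by $\bar e$.

Clearing denominators in $u_e\equiv\hat f_e$ shows that $u_e$ and $\hat f_e$
agree as functions on $G_e$, off the zero set of a non-zero element of $R_0$.
The coefficients of $u_e$ are constant on cosets of $W_e$, and $z$ maps $W_e$
isomorphically onto the $k_e$-th roots of unity. The average \eqref{eq:push}
therefore kills the terms of $u_e$ in $z,\dots,z^{k_e-1}$, and leaves
$u_e(0)=B_e(0)$.
\end{proof}

\begin{proposition}
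\label{prop:vertex}
For each vertex $p$,
\begin{equation}
\label{eq:vertex}
f_p^\#=L_p+P_p,\qquad\text{with}\quad L_p\in R(G)\quad\text{and}\quad
P_p=\sum_{i(e)=p}B_e .
\end{equation}
Moreover $P_p(\infty)=0$ and $P_p(0)\in R_0$.
\end{proposition}

\begin{proof}
Let $\E_p$ be the set of ascending edges which begin or end at $p$, and let
$D=\prod_{e\in\E_p}D_e$. By \eqref{eq:flip}, $Df_p^\#$ is in $R(G)$. Dividing it
by $D$ over the ring $R_0$, we get
\begin{equation}
\label{eq:divide}
f_p^\#=L_p+\frac uD,\qquad L_p\in R(G),\quad u\in R_0[z],\quad\deg u<\deg D .
\end{equation}
The fraction $u/D$ vanishes at $\infty$ and has the value $u(0)\in R_0$ at $0$.
It remains to identify it with $P_p$.

The factors $D_e$ of $D$ are not divisible by $z$, so by
Lemma~\ref{lem:coprime} and \eqref{eq:flip} they are pairwise coprime in
$\KK[z]$. Thus there is a partial fraction expansion
\[
\frac uD=\sum_{e\in\E_p}\frac{v_e}{D_e},\qquad v_e\in\KK[z],\quad\deg v_e<k_e .
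\]
Multiplying \eqref{eq:divide} by $D_e$ gives $v_e\equiv D_ef_p^\#\pmod{D_e}$. If
$e$ begins at $p$, the right hand side is $\hat f_e$, so $v_e/D_e=B_e$. If $e$
ends at $p$, it is $-x^{\alpha_e}\hat f_{\bar e}\equiv-\hat f_e$, by
\eqref{eq:flip} and Lemma~\ref{lem:edge}, so $v_e/D_e=-B_e=B_{\bar e}$.
\end{proof}

\section{Quantization commutes with reduction}
\label{sec:qr}

When the $P_p$ are summed over a set of vertices, each edge with both ends in
the set contributes $B_e+B_{\bar e}=0$. Hence
\begin{equation}
\label{eq:cancel}
\sum_{p\in V}P_p=0\qquad\text{and}\qquad
\sum_{\phi(p)>c}P_p=-\sum_{e\in V_c}B_e .
\end{equation}
The edges in $V_c$ are ascending, so we can evaluate the second identity at
$z=0$ by Lemma~\ref{lem:edge}. We obtain
\begin{equation}
\label{eq:two}
\chi(f)=\sum_{p\in V}L_p\qquad\text{and}\qquad
\chi_c(f)=-\sum_{\phi(p)>c}P_p(0).
\end{equation}

\begin{proof}[The proof of Theorem~\ref{th:character}]
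Finitely many hyperplanes do not cover a lattice, so there is a circle $T$ with
all $k_e\neq0$. The first formula in \eqref{eq:two} then writes $\chi(f)$ as a
sum of elements of $R(G)$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:main}]
Each $D_e^{-1}$ is finite at $z=0$ and at $z=\infty$, and $f_p$ is a scalar
multiple of $z^{\phi(p)}$.

If $\phi(p)<0$, then $f_p^\#$ vanishes at $\infty$. So does the Laurent
polynomial $L_p=f_p^\#-P_p$, and its constant term is therefore zero.

If $\phi(p)>0$, then $f_p^\#$ vanishes at $0$. So $L_p$ is finite at $0$, and
its constant term is $L_p(0)=-P_p(0)$.

By \eqref{eq:two}, the constant term of $\chi(f)$ is
$-\sum_{\phi(p)>0}P_p(0)=\chi_0(f)$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:residue}]
Substitute \eqref{eq:divide} into \eqref{eq:res}. The Laurent polynomial $L_p$
gives the same integral on both circles. As a function of $w$, the fraction
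$(u/D)(gw)$ has all its poles on $|w|=1$ and vanishes at $\infty$. So it
contributes nothing on the outer circle, and its value at $w=0$ on the inner
one. Thus $\Res_Tf_p^\#=-P_p(0)\in R_0$, and the theorem is the second formula
in \eqref{eq:two}.
\end{proof}

\section{Weights and multiplicities}
\label{sec:convex}

For completeness we deduce Theorems 1.2--1.4 of \cite{GZ} from
Theorem~\ref{th:character}. The argument in this section is the standard one,
used in \cite{GLS} and \cite{GZ}.

Let $f$ be symplectic, and let $\Delta$ be the convex hull of the $\alpha_p$.
Any $\xi\in\fg$ with all $\alpha_e(\xi)\ne0$ determines the ascending edges and
the sets $\E_p$. Let $\sigma_p$ be the number of ascending edges ending at $p$,
and $\beta_p$ the sum of their weights. Let $N_p(\beta)$ be the number of
solutions of $\beta=\sum_{e\in\E_p}n_e\alpha_e$ in non-negative integers.

\begin{corollary}
The multiplicity of $\alpha$ in $\chi(f)$ is
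\begin{equation}
\label{eq:kostant}
\sum_{p\in V}(-1)^{\sigma_p}N_p(\alpha-\alpha_p-\beta_p).
\end{equation}
It is zero if $\alpha\notin\Delta$. If $\alpha$ is a vertex of $\Delta$, it is
the number of $p$ with $\alpha_p=\alpha$.
\end{corollary}

\begin{proof}
Only the signs of the $\alpha_e(\xi)$ enter \eqref{eq:kostant}, so to prove it
we may take $\xi$ to be a primitive lattice vector. By \eqref{eq:flip},
$f_p^\#=(-1)^{\sigma_p}x^{\alpha_p+\beta_p}\prod_{e\in\E_p}D_e^{-1}$, and
expansion at $z=0$ gives \eqref{eq:kostant}.

The $p$-th term of \eqref{eq:kostant} vanishes if $\alpha(\xi)<\alpha_p(\xi)$.
If $\alpha\notin\Delta$, choose $\xi$ so that this holds for all $p$. If
$\alpha$ is a vertex of $\Delta$, choose $\xi$ so that it holds whenever
$\alpha_p\neq\alpha$. Then no ascending edge ends at a vertex $p$ with
$\alpha_p=\alpha$, and each such $p$ contributes $N_p(0)=1$.
\end{proof}

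\begin{remark*}
In \cite[Theorem 1.3]{GZ} the multiplicity at a vertex of $\Delta$ is stated to
be one. The proof there assumes that only one $p$ lies over that vertex, which
is not automatic for abstract graphs. An $8$-cycle wrapped twice around the unit
square has character $2(1+x_1)(1+x_2)$.
\end{remark*}

\section{GKM manifolds and earlier proofs}
\label{sec:earlier}

Suppose that $\Gamma$ is the one-skeleton of a prequantized symplectic GKM
manifold $M$, and that $f$ is the class of the prequantum line bundle. As
explained in \cite[\S7]{GZ}, $\chi(f)$ and $\chi_0(f)$ are then the characters
of the quantizations of $M$ and of its reduction by $T$. So
Theorem~\ref{th:main} becomes a case of the conjecture of Guillemin and
Sternberg \cite{GS}. For circle actions on manifolds there are short proofs of
that conjecture by symplectic cutting \cite{DGMW,Me} and by cobordism
\cite{GGK}. They use a fixed point theorem and auxiliary spaces built from $M$,
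and do not apply to an abstract graph. There is nevertheless a close analogy
with cutting. By \eqref{eq:cancel} and the proof of Theorem~\ref{th:main}, the
part of $\chi(f)$ of non-negative degree in $z$ is
\[
\sum_{\phi(p)>0}L_p=\sum_{\phi(p)>0}f_p^\#+\sum_{e\in V_0}B_e .
\]
The right hand side has the form of the fixed point formula for the upper cut of
$M$, with the last sum in the role of the reduced space. Evaluating it at $z=0$
is the limit argument of \cite{DGMW}.

For graphs, the only earlier proof we know is that of \cite{GZ}. It first
establishes Theorem~\ref{th:character} by clearing denominators, one direction
of weights at a time, with the help of two divisibility lemmas. It next computes
\eqref{eq:res} at a generic point as a sum over simple poles, and matches this
sum with the push-forwards by means of rational weights. It then moves $c$
through the critical values one by one, and ends with a contour integral. Here
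Proposition~\ref{prop:vertex} takes the place of the first three steps. We have
kept from \cite{GZ} the agreement of $\hat f_e$ and $\hat f_{\bar e}$ on $G_e$,
which is their Lemma~6.1, and the use of the sign of $\phi(p)$ in the last step.

The closest result to Proposition~\ref{prop:vertex} is \cite[Theorem 4]{GK}.
There a single fraction of the form $f_p^\#$ is written as an element of $R(G)$
plus one term for each factor of the denominator. That formula is derived by
Lagrange interpolation at the roots of the factors, and is applied to the
descending edges at a vertex in order to compute local indices. The
decomposition itself is thus not new. What we have added is its use at all the
edges of $\Gamma$ at once, where it yields \eqref{eq:two}. For this purpose the
edge terms are needed only through the congruence $u_e\equiv\hat f_e$, so their
explicit form can be dispensed with. Finally, reading off constant terms from
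partial fractions with binomial denominators is a familiar device in enumerative
combinatorics; see Xin \cite{X}, where the criterion of Lemma~\ref{lem:coprime}
also appears.

\begin{thebibliography}{DGMW}

\bibitem[DGMW]{DGMW}
H. Duistermaat, V. Guillemin, E. Meinrenken and S. Wu,
\emph{Symplectic reduction and Riemann--Roch for circle actions},
Math. Res. Lett. \textbf{2} (1995), 259--266.

\bibitem[GGK]{GGK}
V. Ginzburg, V. Guillemin and Y. Karshon,
\emph{Cobordism theory and localization formulas for Hamiltonian group actions},
Internat. Math. Res. Notices (1996), no.~5, 221--234.

\bibitem[GK]{GK}
V. Guillemin and M. Kogan,
\emph{Morse theory on Hamiltonian $G$-spaces and equivariant $K$-theory},
arXiv:math/0309312.

\bibitem[GLS]{GLS}
V. Guillemin, E. Lerman and S. Sternberg,
\emph{On the Kostant multiplicity formula},
J. Geom. Phys. \textbf{5} (1988), 721--750.

\bibitem[GS]{GS}
V. Guillemin and S. Sternberg,
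\emph{Geometric quantization and multiplicities of group representations},
Invent. Math. \textbf{67} (1982), 515--538.

\bibitem[GZ]{GZ}
V. Guillemin and C. Zara,
\emph{$G$-actions on graphs},
arXiv:math/0007165.

\bibitem[Me]{Me}
D. Metzler,
\emph{A $K$-theoretic note on geometric quantization},
arXiv:math/9809031.

\bibitem[X]{X}
G. Xin,
\emph{A fast algorithm for MacMahon's partition analysis},
arXiv:math/0408377.

\end{thebibliography}

\end{document}
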